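\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}

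\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global weak solutions and singular times of three-dimensional biaxial frame hydrodynamics in a generic external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the frame hydrodynamics of biaxial nematics on the three-dimensional torus, with the full viscous stress and with the twelve elastic constants in an open set containing the one-constant case. For every initial datum of finite energy and almost every smooth external field, we construct a global weak solution. It satisfies the momentum balance with the Ericksen stress, without a defect measure. Moreover, it is smooth outside a closed set of times of Minkowski dimension at most $1/2$, as Leray's solutions of the Navier--Stokes equations are. The proof shows that an arbitrarily weak smooth field prevents the frame from lingering near equilibria of small scale, all of which are unstable.
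\end{abstract}

\tableofcontents

\section{Introduction}

The hydrodynamics of a nematic phase couples the Navier--Stokes equations to a field with values in a manifold. This field is a unit vector for the uniaxial phase and an orthonormal frame for the biaxial phase. Li and Xu derived the frame hydrodynamics from a molecular-theory-based two-tensor model \cite{LX1}, and proved that the tensor solutions converge for as long as the frame solution stays smooth \cite{LX2}. Smooth solutions exist for a short time \cite{LWX}. In the plane, they can be continued to global weak solutions with finitely many singular times \cite{LWX,LLW}. We ask what the frame model does in three dimensions after smoothness is lost.

This is a long-standing difficulty already for the uniaxial Ericksen--Leslie model, where singularities do form \cite{HLLW}. The energy law bounds the Ericksen stress only in $L^1$, so that a limit of approximate solutions may carry a defect measure \cite{LL}. Measure-valued solutions exist for general data \cite{La}. Weak solutions with the true Ericksen stress have been obtained when the director lies in a hemisphere \cite{LW16} (see also \cite{BN}), and under axial symmetry \cite{KW}. Partial regularity is a further problem. Leray's bound on the singular times \cite{Le} rests on the fact that a velocity field with finite dissipation launches a smooth solution. For a constrained field, the dissipation gives no such control, because it vanishes on all equilibria, including singular or highly concentrated ones.

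In this paper, we overcome both problems for the biaxial phase in a generic external field. No smallness, symmetry or range condition is imposed on the data. The feature of the biaxial phase that we exploit is that, for suitable elastic constants, every nonconstant entire equilibrium with bounded gradient is unstable. For the one-constant energy, this is a known property of harmonic maps into $\mathbb S^3$ \cite{SU,HW,LW06}; see \cite{FWWZ} for the absence of point defects in a static biaxial tensor model. An instability at length $r$ grows at the rate $r^{-2}$. Hence a perturbation smaller than every power of $r$ can destroy the equilibrium in a time only slightly longer than $r^2$. We turn this observation into a lower bound for the dissipation, which replaces the missing a priori estimate.

The idea of perturbing a geometric flow away from unstable singularities is familiar from generic mean curvature flow \cite{CM}. Our probability estimate adapts an argument from optimization \cite{JGNKJ}: the perturbations for which a trajectory stays near a saddle form a set that is thin in an unstable direction.

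We first fix the notation and the model, and then state the results.

\subsection{Preliminaries}

Let $\T_\ell=(\R/\ell\mathbb Z)^3$ for $\ell\ge1$, and $\T=\T_1$. Repeated spatial indices are summed. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|u\|_{H^m}^2=\sum_{|\alpha|\le m}\|\partial^\alpha u\|^2$. The norm of $H^{-m}$ is the dual one. The norm of $H^m_{\rm ul}$ is the supremum of the $H^m$ norms on unit balls. The subscript $\sigma$ indicates divergence-free fields.

For $\theta\in\R^3$, let $\hat\theta$ be the matrix of $y\mapsto\theta\times y$. A frame field $\Fp=(\nn_1,\nn_2,\nn_3)\in SO(3)$ has rates of rotation $\bb_i,\xi\in\R^3$, defined by
\[
\partial_i\Fp=\hat\bb_i\Fp,\qquad \partial_t\Fp=\hat\xi\Fp .
\]
If $\Fp=e^{\hat\theta}\bar\Fp$ and $J(\theta)=\int_0^1e^{s\hat\theta}\ud s$, then
\begin{equation}\label{chart}
\bb_i=J(\theta)\partial_i\theta+e^{\hat\theta}\bar\bb_i,\qquad
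\xi=J(\theta)\partial_t\theta+e^{\hat\theta}\bar\xi .
\end{equation}

\subsection{Biaxial frame hydrodynamics}

The elastic energy is $\CF[\Fp]=\int W\ud x$, where
\[
W=\frac12\sum_iK_i(\nabla\cdot\nn_i)^2+\frac12\sum_{i,j}K_{ij}(\nn_i\cdot\nabla\times\nn_j)^2
+\frac\gamma2\sum_i\big({\rm tr}(\nabla\nn_i)^2-(\nabla\cdot\nn_i)^2\big)
\]
and the twelve constants $K_i,K_{ij}$ are positive. The last sum is a null Lagrangian, and we take $\gamma$ to be the smallest of the twelve constants. Then $W\ge\frac\gamma2|\nabla\Fp|^2$, with equality when the constants coincide. Thus $W=\frac12\bb_i\cdot A_{ij}(\Fp)\bb_j$, where the $9\times9$ matrix $A=(A_{ij})$ is smooth, symmetric and positive definite.

The molecular field $\hh=\hh(\Fp)$ and the symmetric operator $\CH_\Fp$ are defined by
\[
\CF[e^{s\hat\phi}\Fp]=\CF[\Fp]+s\langle\hh,\phi\rangle+\tfrac12s^2\langle\CH_\Fp\phi,\phi\rangle+O(s^3)
\]
for test functions $\phi$. The linearization of $\hh$ is
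\begin{equation}\label{lin}
\CL_\Fp\phi:=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\hh(e^{s\hat\phi}\Fp)
=\CH_\Fp\phi+\tfrac12\phi\times\hh
=-\partial_i(A_{ij}\partial_j\phi)+B_j\partial_j\phi+B_0\phi .
\end{equation}
Here $B_j$ is a smooth function of $(\Fp,\nabla\Fp)$ for $j=1,2,3$, and $B_0$ is a smooth function of $(\Fp,\nabla\Fp,\nabla^2\Fp)$. Translation invariance gives $\CL_\Fp\bb_i=\partial_i\hh$.

An external field $\ff(t,x)\in\R^3$ exerts a torque, which shifts the molecular field to $\mu=\hh-\ff$. With $(\nabla\vv)_{ij}=\partial_jv_i$, the equations for $U=(\Fp,\vv)$ are
\begin{align}
&\partial_t\Fp+\vv\cdot\nabla\Fp=\hat\omega\Fp,\qquad \omega=-\CM\mu+\CV\nabla\vv,\label{eq-p}\\
&\partial_t\vv+\vv\cdot\nabla\vv+\nabla p=\nabla\cdot(\CP\nabla\vv+\CV^T\mu)+(\mu\cdot\bb_i)_i,\label{eq-v}\\
&\nabla\cdot\vv=0.\label{eq-div}
\end{align}
We assume only that $\CM,\CV,\CP$ are linear maps depending smoothly on $\Fp$, and that $\CM$ and $\CP$ are symmetric and positive definite.

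For $\ff=0$, the model of \cite{LX1,LX2,LWX} takes this form once its three frame equations are substituted into its viscous stress. In the notation of \cite[Section 1.3]{LX2},
\[
\CM=\sum_k\frac{\nn_k\otimes\nn_k}{\chi_k},\qquad
\CV\kappa=\sum_k\Big[\Big(\frac12\mathbf a_{4-k}+\frac{\eta_k}{\chi_k}\mathbf s_{6-k}\Big)\cdot\kappa\Big]\nn_k,
\]
and the conditions imposed there on the viscosities give $\CP\ge\eta>0$.

The Ericksen stress is $\sigma^E_{ij}=-\bb_i\cdot A_{jk}\bb_k$. A smooth frame satisfies $\hh\cdot\bb_i=\partial_j\sigma^E_{ij}+\partial_iW$. After a change of pressure, \eqref{eq-v} therefore becomes
\begin{equation}\label{eq-cons}
\partial_t\vv+\nabla\cdot(\vv\otimes\vv)+\nabla p=\nabla\cdot(\CP\nabla\vv+\CV^T\mu+\sigma^E)-(\ff\cdot\bb_i)_i .
\end{equation}
A \emph{global weak solution} is a weakly continuous curve $U:[0,\infty)\to H^1(\T;SO(3))\times L^2_\sigma(\T)$ such that $\nabla\vv,\hh\in L^2((0,T)\times\T)$ for all $T$, and \eqref{eq-p}, \eqref{eq-cons} hold in distributions.

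Set
\[
E(U)=\CF[\Fp]+\tfrac12\|\vv\|^2,\qquad D=\|\hh\|^2+\|\nabla\vv\|^2 .
\]
Since $\xi=\omega-v_i\bb_i$, smooth solutions obey
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}E(U)+\langle\CP\nabla\vv,\nabla\vv\rangle+\langle\CM\mu,\mu\rangle=\langle\ff,\xi\rangle .
\end{equation}

\subsection{Generic external fields}

We use ``almost every'' in the sense of prevalence \cite{HSY}: a fixed random field is added to an arbitrary field. Choose a smooth $\Theta:\R\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Put $\Theta_L(t)=\Theta(Lt)\Theta(L^2-Lt)$. This function is supported in $(0,L)$ and equals $1$ on $[1/L,L-1/L]$. For $j\ge2$ and $m\ge0$, let
\[
r_j=2^{-j},\qquad L_j=j^3,\qquad \tau_j=L_jr_j^2,\qquad I_{j,m}=[m\tau_j,(m+1)\tau_j].
\]
Let $\mathcal T_j$ be the space of $\R^3$-valued trigonometric polynomials on $\T$ with wave numbers $k\in\mathbb Z^3$, $|k|\le L_j/r_j$. Take independent variables $\FF_{j,m}$, uniformly distributed in the $L^2$ ball of radius $e^{-j^2}$ in $\mathcal T_j$, and define
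\begin{equation}\label{random}
\FF(t,x)=\sum_{j\ge2}\sum_{m\ge0}\Theta_{L_j}\Big(\frac{t-m\tau_j}{r_j^2}\Big)\FF_{j,m}(x).
\end{equation}
Any given derivative of the $j$th term is bounded by $C^je^{-j^2}$. So $\FF$ is smooth, and each of its derivatives has a deterministic bound.

\subsection{Main results}

Our hypothesis concerns the static problem only.

\begin{assumption}\label{ass}
The elastic constants have the following two properties.
\begin{itemize}
\item[\rm(a)] A smooth $\Fp:\R^3\to SO(3)$ with bounded gradient is constant if $\hh(\Fp)=0$ and $\langle\CH_\Fp\phi,\phi\rangle\ge0$ for all $\phi\in C_c^\infty$.
\item[\rm(b)] A map $\Fp\in H^1_{\rm loc}(\R^3;SO(3))$ is constant if it minimizes $\CF$ under compactly supported changes.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm-static}
The set of $(K_i,K_{ij})\in(0,\infty)^{12}$ satisfying Assumption \ref{ass} is open. It contains all points whose twelve coordinates are equal.
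\end{theorem}

The main result is the following.

\begin{theorem}\label{thm-main}
Let Assumption \ref{ass} hold. Let $U_0\in H^1(\T;SO(3))\times L^2_\sigma(\T)$ and $\ff_0\in C^\infty([0,\infty)\times\T;\R^3)$ be arbitrary. For almost every $\FF$, the system with $\ff=\ff_0+\FF$ has a global weak solution $U=(\Fp,\vv)$ with $U(0)=U_0$, and there is a closed set $\CS\subset[0,\infty)$, such that the following hold for every $T<\infty$.
\begin{itemize}
\item[\rm(i)] $U$ is smooth on $((0,\infty)\setminus\CS)\times\T$, and $\CS\cap[0,T]$ has upper Minkowski dimension at most $1/2$.
\item[\rm(ii)] $\displaystyle\int_0^T\big(\|\nabla\Fp\|_{L^\infty}+\|\vv\|_{L^\infty}\big)^a\ud t<\infty$ for every $0<a<1$.
\item[\rm(iii)] If $s=0$ or $s\notin\CS$, then for all $t\ge s$,
\[
E(U(t))+\int_s^t\big(\langle\CP\nabla\vv,\nabla\vv\rangle+\langle\CM\mu,\mu\rangle\big)\le E(U(s))+\int_s^t\langle\ff,\xi\rangle .
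\]
\item[\rm(iv)] If $U_0$ is smooth, $U$ coincides with the classical solution on the maximal interval of the latter.
\end{itemize}
\end{theorem}

Statement (i) is the analogue of Leray's structure theorem. Statement (ii) is, up to the endpoint, the analogue of the estimate of Foias, Guillop\'e and Temam \cite{FGT}. Because $\ff_0$ is arbitrary, the admissible fields are dense in $C^\infty$, and in particular they can be arbitrarily weak.

The exceptional set of fields may depend on $U_0$, and the theorem makes no claim about one prescribed field, such as $\ff=0$. We do not prove uniqueness, or convergence of the two-tensor model past a singular time. The size of the open set in Theorem \ref{thm-static} is not quantified. The method does not apply to the uniaxial phase, where the analogue of Assumption \ref{ass} fails for the one-constant energy.

Let us outline the proof. We run the smooth flow, and restart it from a nearby state of lower energy whenever its length scale drops to a tiny threshold. Three facts about these approximate solutions hold uniformly in the threshold.
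\begin{itemize}
\item If the solution is regular at scale $r_j$ and dissipates less than $r_jj^{-30}$ during a time $3\tau_j$, then the frame hardly moves. Either the solution becomes regular at scale $2r_j$, or it \emph{stalls} near a nonconstant equilibrium throughout some $I_{j,m}$.
\item Such an equilibrium is unstable, also in the presence of the fluid. Two values of $\FF_{j,m}$ that both produce a stall, and that differ in a certain direction, must be within $C4^je^{-\lambda j^3}$ of each other. Stalls are therefore very unlikely.
\item Without stalls, the scale doubles repeatedly during a period of small dissipation. Every singular time thus costs a dissipation $r_jj^{-40}$ within a distance $3\tau_j$, for all large $j$. This yields the dimension $1/2$.
\end{itemize}

Section \ref{sec-static} treats the static problem. Sections \ref{sec-local} and \ref{sec-escape} contain the estimates behind the first two points. Theorem \ref{thm-main} is proved in Section \ref{sec-global}.

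\section{Minimizers, equilibria and their instability}\label{sec-static}

\subsection{Almost minimizers}

We call $\Fp\in H^1(B;SO(3))$ a \emph{$\beta$-minimizer} in a ball $B$ if
\[
\int_BW(\Fp)\le\int_BW(\Fq)+\beta\|\Fq-\Fp\|_{L^2(B)}
\]
for all frames $\Fq\in H^1$ that equal $\Fp$ near $\partial B$. Then $\Fp(r\,\cdot)$ is a $\beta r^{1/2}$-minimizer. Write $\Phi(x,r)=r^{-1}\int_{B_r(x)}|\nabla\Fp|^2$. The next lemma follows Hardt, Kinderlehrer and Lin \cite{HKL1,HKL2}. Its constants are locally uniform in the elastic constants.

\begin{lemma}\label{lem-min}
{\rm(i)} Let $\Fp_n$ be $\beta_n$-minimizers in $B_{R_n}$ for densities $W_n$, where $\beta_n\to0$, $R_n\to\infty$ and the constants of $W_n$ tend to those of $W$. Then a subsequence converges in $H^1_{\rm loc}(\R^3)$ to a map that minimizes $\int W$ in every ball.

{\rm(ii)} There are $\ve_1,\vartheta\in(0,1/4)$ and $C$ such that a $\beta$-minimizer in $B_r(x)$ with $\Phi(x,r)\le\ve_1$ satisfies
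\[
\Phi(x,\vartheta r)\le\tfrac12\Phi(x,r)+C\beta r^{1/2}.
\]
\end{lemma}

\begin{proof}
On a ball, $\Fp$ lifts to $u\in H^1(B;\mathbb S^3)$, uniquely up to sign \cite{BC}, and $|\nabla\Fp|^2=8|\nabla u|^2$. We use the following projection lemma \cite{HKL2,HL}. If $w\in H^1(\Omega;\R^4)$ has trace in $\mathbb S^3$, where $\Omega$ is a ball or an annulus, then some $\tilde w\in H^1(\Omega;\mathbb S^3)$ has the same trace and satisfies $\|\nabla\tilde w\|\le C\|\nabla w\|$, with an absolute constant $C$.

Let $r\le s<t<2r$, let $\varphi$ be a cutoff between $B_s$ and $B_t$, and let $\bar u$ be the mean of $u$ on $B_{2r}$. Comparison with the projection of $u-\varphi(u-\bar u)$ on $B_t$ gives
\[
\int_{B_s}|\nabla u|^2\le C\int_{B_t\setminus B_s}|\nabla u|^2+\frac C{(t-s)^2}\int_{B_{2r}}|u-\bar u|^2+C\beta r^{3/2}.
\]
Filling the hole and iterating, we obtain
\begin{equation}\label{cacc}
\int_{B_r}|\nabla u|^2\le\frac C{r^2}\int_{B_{2r}}|u-\bar u|^2+C\beta r^{3/2}.
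\end{equation}

(i) By \eqref{cacc}, we may assume that $u_n\rightharpoonup u$ in $H^1_{\rm loc}$ and $|\nabla u_n|^2\mathrm dx\rightharpoonup\nu$. Let $u'=u$ outside $B_s$, where $\nu(\partial B_s)=0$. Compare $u_n$ with the map that equals $u'$ on $B_s$ and, on $B_t\setminus B_s$, equals the projection of the linear interpolation from $u$ to $u_n$. Since $u_n\to u$ in $L^2_{\rm loc}$,
\[
\limsup_n\int_{B_s}W_n(u_n)\le\int_{B_s}W(u')+C\nu(\overline{B_t}\setminus B_s).
\]
Let $t\downarrow s$. Lower semicontinuity shows that $u$ is minimizing. The choice $u'=u$ gives convergence of the energies, and hence strong convergence.

(ii) By scaling, take $B_r(x)=B_1$. If the statement fails for a given $\vartheta$, there is a sequence with $\Phi_n(0,1)=e_n^2\to0$, $\beta_n=o(e_n^2)$ and $\Phi_n(0,\vartheta)>e_n^2/2$. The first variation gives $\|\hh(\Fp_n)\|\le C\beta_n$. Hence a subsequence of $(u_n-\bar u_n)/e_n$ converges, weakly in $H^1$ and strongly in $L^2$, to a map into a tangent space of $\mathbb S^3$ that solves a strongly elliptic system with constant coefficients. The interior gradient bound for this limit and \eqref{cacc} give $1/2\le C\vartheta^2$. This is false for small $\vartheta$.
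\end{proof}

\subsection{Proof of Theorem \ref{thm-static}}

Suppose first that the constants coincide. In both (a) and (b), the lift $u:\R^3\to\mathbb S^3$ is a stationary and stable harmonic map. We recall from \cite{SU,HW,LW06} why it is constant. Summing the second variation over the four fields $\varphi(e_\alpha-u_\alpha u)$ gives
\begin{equation}\label{stab}
\int|\nabla u|^2\varphi^2\le3\int|\nabla\varphi|^2,\qquad\varphi\in C_c^\infty(\R^3).
\end{equation}
So $\Phi(0,R)$, which is nondecreasing by the monotonicity formula, is bounded.

By small-energy regularity \cite{Ev}, a sequence $u(R_n\cdot)$ with $R_n\to\infty$ converges smoothly outside a closed set of locally finite length. This set has zero capacity. By \eqref{stab}, it is not charged by the limit of the energy measures, so the convergence is strong in $H^1_{\rm loc}$. The monotonicity formula shows that the limit has the form $w(x/|x|)$. The map $w:\mathbb S^2\to\mathbb S^3$ is weakly harmonic, and hence smooth \cite{He}.

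Radial functions in \eqref{stab} and the sharp Hardy constant $1/4$ yield $\int_{\mathbb S^2}|\nabla w|^2\le3\pi$. A nonconstant $w$ would be a branched minimal sphere, of area at least $4\pi$, and would have $\int|\nabla w|^2\ge8\pi$. Thus $w$ is constant, $\Phi(0,R)\to0$ as $R\to\infty$, and $u$ is constant.

To prove openness, suppose that Assumption \ref{ass} fails for $W_n$, and that $W_n\to W$. If (a) fails along a subsequence, translate and dilate the counterexamples so that $\|\nabla\Fp_n\|_{L^\infty}=1$ and $|\nabla\Fp_n(0)|\ge1/2$. By Lemma \ref{lem-ell}, they subconverge in $C^\infty_{\rm loc}$ to a counterexample for $W$.

If (b) fails, each counterexample has a ball with $\Phi\ge\ve_1$. Otherwise, Lemma \ref{lem-min}(ii), iterated from arbitrarily large balls, would give $\Phi\equiv0$. Rescale this ball to $B_1$. Lemma \ref{lem-min}(i) then provides a counterexample for $W$. \qed

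\subsection{Unstable directions}

From now on, Assumption \ref{ass} is in force.

\begin{lemma}\label{lem-unst}
There is $\delta_1>0$ with the following property. If $\ell\ge1/\delta_1$ and $\Fp\in H^6(\T_\ell;SO(3))$ satisfies $\frac14\le\|\nabla\Fp\|_{L^\infty}\le2$ and $\|\hh\|_{H^4}\le\delta_1$, then there is $\phi_*$ with
\[
\|\phi_*\|=1,\qquad\|\phi_*\|_{H^3}\le1/\delta_1,\qquad\langle\CH_\Fp\phi_*,\phi_*\rangle\le-\delta_1 .
\]
\end{lemma}

\begin{proof}
Take counterexamples $\Fp_n$ for $\delta_1=1/n$, translated so that $|\nabla\Fp_n(0)|\ge1/4$. By Lemma \ref{lem-ell}, they subconverge in $C^3_{\rm loc}(\R^3)$ to a smooth nonconstant equilibrium with bounded gradient. By (a), its second variation is negative on some $\phi_*\in C^\infty_c$ with $\|\phi_*\|=1$. This $\phi_*$ works for all large $n$, a contradiction.
\end{proof}

\section{Local well-posedness and estimates at small scales}\label{sec-local}

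\subsection{The linear system and strong solutions}

Put $\CA\zeta=\zeta-\partial_i(A_{ij}\partial_j\zeta)$, and consider on $\T_\ell$ the system
\begin{equation}\label{linsys}
\begin{aligned}
&\partial_t\zeta=-\CM\CA\zeta+\CV\nabla\ww+g_1,\\
&\partial_t\ww+\nabla p=\nabla\cdot(\CP\nabla\ww+\CV^T\CA\zeta)+g_2,\qquad\nabla\cdot\ww=0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-lin}
Let $m\ge4$. Suppose that $A,\CM,\CV,\CP$ are functions of $(t,x)$ bounded in $H^{m+2}_{\rm ul}$, that $\partial_tA$ is bounded, and that $A,\CM,\CP$ are symmetric and uniformly positive definite. Define
\[
\CE_m=\sum_{|\alpha|\le m+1}\langle\CA\partial^\alpha\zeta,\partial^\alpha\zeta\rangle+\sum_{1\le|\alpha|\le m+1}\|\partial^\alpha\ww\|^2
\simeq\|\zeta\|^2_{H^{m+2}}+\|\nabla\ww\|^2_{H^m}.
\]
Then solutions of \eqref{linsys} satisfy, with constants independent of $\ell$,
\begin{equation}\label{linest}
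\CE_m'+c\big(\|\zeta\|^2_{H^{m+3}}+\|\nabla\ww\|^2_{H^{m+1}}\big)\le C\big(\CE_m+\|g_1\|^2_{H^{m+1}}+\|g_2\|^2_{H^m}\big).
\end{equation}
\end{lemma}

\begin{proof}
The derivative of the term $\alpha=0$ is bounded directly by the right-hand side. For $1\le|\alpha|\le m+1$, we have
\begin{align*}
&\partial_t\partial^\alpha\zeta=-\CM\CA\partial^\alpha\zeta+\CV\nabla\partial^\alpha\ww+R_1,\\
&\partial_t\partial^\alpha\ww+\nabla\partial^\alpha p=\nabla\cdot(\CP\nabla\partial^\alpha\ww+\CV^T\CA\partial^\alpha\zeta+R_2),
\end{align*}
where $\partial^\alpha g_2$ has been written as a divergence. Each commutator has at least one derivative on a coefficient. By Lemma \ref{lem-prod}, $\|R_1\|^2+\|R_2\|^2$ is bounded by the right-hand side of \eqref{linest}. Test the two equations with $\CA\partial^\alpha\zeta$ and $\partial^\alpha\ww$. The terms containing $\CV$ cancel. The terms containing $\CM$ and $\CP$ control $\|\partial^\alpha\zeta\|^2_{H^2}+\|\nabla\partial^\alpha\ww\|^2$. Young's inequality completes the proof.
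\end{proof}

Our phase space is $\X=H^6(\T;SO(3))\times H^5_\sigma(\T)$. For $\ff=0$ and the whole space, a local theory of the following kind is due to \cite{LWX}.

\begin{proposition}\label{prop-local}
For $U_0\in\X$ and smooth $\ff$, the system \eqref{eq-p}--\eqref{eq-div} has a unique maximal \emph{strong solution}
\[
U\in C([0,T^*);\X)\cap L^2_{\rm loc}([0,T^*);H^7\times H^6).
\]
It depends continuously on $(U_0,\ff)$ and is smooth for $t>0$. If $T^*<\infty$, it is unbounded in $\X$. A bound in $\X$ on an open time interval bounds all derivatives on compact subintervals.
\end{proposition}

\begin{proof}
Choose a smooth $\bar\Fp$ uniformly close to the initial frame, and write $\Fp=e^{\hat\theta}\bar\Fp$ with $|\theta|<1$. By \eqref{chart}, $J^T\hh$ equals $-\partial_i(J^TA_{ij}J\partial_j\theta)$ plus a smooth function of $(x,\theta,\nabla\theta)$. Thus $(\theta,\vv)$ solves \eqref{linsys} with the coefficients
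\[
J^TA_{ij}J,\qquad J^{-1}\CM J^{-T},\qquad J^{-1}\CV,\qquad\CP,
\]
which are smooth in $(x,\theta)$. The sources are smooth functions $g_1(t,x,\theta,\nabla\theta,\vv)$ and $g_2(t,x,\theta,\nabla\theta,\nabla^2\theta,\vv,\nabla\vv)$.

Let $\mathbb Y_m=H^{m+2}\times H^{m+1}_\sigma$ with $m\ge4$, and eliminate the pressure by the Leray projection. The sources are locally Lipschitz from $\mathbb Y_m$ to $\mathbb Y_{m-1}$. The principal part is locally Lipschitz from $\mathbb Y_m$ to the bounded operators $\mathbb Y_{m+1}\to\mathbb Y_{m-1}$. Freeze the coefficients at $t=0$, and deform them linearly to those of the decoupled heat and Stokes equations. By \eqref{linest} and the method of continuity, the frozen system is uniquely solvable in
\[
L^2_t\mathbb Y_{m+1}\cap H^1_t\mathbb Y_{m-1}\subset C_t\mathbb Y_m .
\]
The contraction principle in this space gives local existence, uniqueness and continuous dependence.

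If $U$ stays bounded in $\X$, then $\partial_t\Fp$ is bounded, so one chart suffices near $T^*$. By \eqref{linest} with $m=4$, the solution belongs to the space above up to $T^*$, and can be continued.

For $m\ge5$, at most one factor in each commutator or source term has top order. Hence the right-hand side of \eqref{linest} is at most $C(1+\CE_m)$, where $C$ depends on the $\mathbb Y_{m-1}$ norm. The estimate at level $m-1$ bounds $\int\CE_m\ud t$. Starting from a suitable time and using induction on $m$ proves the remaining assertions.
\end{proof}

\subsection{Rescaled solutions}

Fix $U_0$, $\ff_0$ and $T$. Constants $C_T$ may depend on them, whereas $C$ and $c$ depend only on the coefficients of the system. We consider only strong solutions on subintervals of $[0,T]$ with $\ff=\ff_0+\FF$ and $E(U)\le C_T$. The words ``$r$ is small'' mean that $r$ is below a threshold depending on $U_0,\ff_0,T$, but not on $\FF$.

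The system is invariant under the rescaling
\[
U^r(t,x)=(\Fp,r\vv)(t_0+r^2t,rx),\qquad\ff^r(t,x)=r^2\ff(t_0+r^2t,rx),\qquad x\in\T_{1/r}.
\]
The mean of $\vv^r$ is at most $C_Tr$, and $\|\ff^r\|_{H^5}\le C_Tr^{1/2}$. For small $r$, both are at most $r^{1/4}$. The rescaled value of $\int D\ud t$ is $r^{-1}$ times the original one. The rescaled energy is large, so we measure a state instead by
\begin{equation}\label{N}
N(U^r)^2=\|\hh(\Fp^r)\|^2_{H^4}+\|\nabla\vv^r\|^2_{H^4}
=\sum_{|\alpha|\le4}r^{1+2|\alpha|}\big(\|\partial^\alpha\hh\|^2+\|\partial^\alpha\nabla\vv\|^2\big).
\end{equation}
We say that $U\in\X$ is
\begin{itemize}
\item \emph{$r$-bounded} if $r\|\nabla\Fp\|_{L^\infty}\le2$ and $N(U^r)\le1$;
\item \emph{$r$-regular} if $r\|\nabla\Fp\|_{L^\infty}\le1$ and $N(U^r)\le\delta_0$.
\end{itemize}
The constant $\delta_0$ is chosen in Corollary \ref{cor-freeze}.

\begin{lemma}\label{lem-N}
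Let $r$ be small, and let a strong solution be $r$-bounded on an interval starting at $t_0$. In the rescaled variables, with the superscript omitted, we have $\|\Fp\|_{H^6_{\rm ul}}\le C$ and
\begin{gather}
\|(\vv,\hh,\omega,\xi,\partial_t\Fp)\|_{C^2}\le C(N+r^{1/4}),\label{small}\\
N(t)\le C\Big(e^{-t}N(0)+\Big(\int_0^tD\Big)^{1/2}+r^{1/4}\Big).\label{decay}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\Fp$ is Lemma \ref{lem-ell}. Put $\tilde N=N+r^{1/4}$. Lemma \ref{lem-prod} gives $\|\vv\|_{H^5_{\rm ul}}+\|\omega\|_{H^4}+\|\xi\|_{H^4_{\rm ul}}\le C\tilde N$, which implies \eqref{small}.

Define $\zeta$ by $\CA\zeta=\hh$, with $A=A(\Fp)$. Then $\|\zeta\|_{H^6}\simeq\|\hh\|_{H^4}$. From $\partial_t\hh=\CL_\Fp(\omega-v_i\bb_i)$ and $\CL_\Fp\bb_i=\partial_i\hh$, we get
\[
\CA(\partial_t\zeta-\omega)=(\CL_\Fp-\CA)\omega-\vv\cdot\nabla\hh-[\CL_\Fp,v_i]\bb_i+\partial_i(\partial_tA_{ij}\,\partial_j\zeta).
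\]
The operator $\CL_\Fp-\CA$ has first order, and each term of the commutator contains $\nabla\vv$ or $\nabla^2\vv$. By Lemma \ref{lem-prod}, the right-hand side is at most $C\tilde N$ in $H^3$. So $\|\partial_t\zeta-\omega\|_{H^5}\le C\tilde N$.

It follows that $(\zeta,\vv)$ solves \eqref{linsys} with
\[
g_1=\partial_t\zeta-\omega+\CM\ff,\qquad g_2=(\mu\cdot\bb_i)_i-\vv\cdot\nabla\vv-\nabla\cdot(\CV^T\ff),
\]
and $\|g_1\|_{H^5}+\|g_2\|_{H^4}\le C\tilde N$. Moreover $\CE_4\simeq N^2$, and interpolation gives
\[
N^2\le\ve\big(\|\zeta\|^2_{H^7}+\|\nabla\vv\|^2_{H^5}\big)+C_\ve D\qquad(\ve>0).
\]
Thus \eqref{linest} yields $\CE_4'+2\CE_4\le C(D+r^{1/2})$. Integration proves \eqref{decay}.
\end{proof}

\begin{corollary}\label{cor-freeze}
There is $\delta_0\in(0,1)$, depending only on the coefficients, such that the following holds for small $r$. Let $U$ be a strong solution on $[s,s+Lr^2]$ with $U(s)$ $r$-regular, and put
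\[
d=\Big(\frac1r\int_s^{s+Lr^2}D\ud t\Big)^{1/2}+r^{1/4}.
\]
If $(1+L)d\le\delta_0$, or if $L\le\delta_0^2/16$, then $U$ is $r$-bounded on this interval, and $N(U^r)\le C(e^{-t}+d)$ at the rescaled time $t\in[0,L]$.
\end{corollary}

\begin{proof}
Assume $(1+L)d\le\delta_0$. While $U$ is $r$-bounded, Lemma \ref{lem-N} gives $N\le C(\delta_0e^{-t}+d)$ and
\[
\|\nabla\Fp^r(t)-\nabla\Fp^r(0)\|_{L^\infty}\le C(\delta_0+Ld).
\]
Choose $\delta_0$ so that both bounds are less than $1$, and conclude by continuity. If $L\le\delta_0^2/16$, apply this argument on the maximal initial subinterval of $r$-boundedness. The rescaled $D$ is at most $1$ there, so the first condition holds on that subinterval.
\end{proof}

We fix $K_*=4/\delta_0^2$. By \eqref{N},
\begin{equation}\label{Kstar}
\text{an $r$-bounded state is $(2r/K_*)$-regular.}
\end{equation}

\section{Escape from unstable equilibria}\label{sec-escape}

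In this section, all quantities are rescaled to $\T_{1/r}$. We say that a strong solution \emph{stalls} on $[0,L]$ if
\begin{equation}\label{stall}
\|\nabla\Fp(0)\|_{L^\infty}\ge\tfrac14,\qquad
\|\nabla\Fp(t)\|_{L^\infty}\le2\quad\text{and}\quad N(t)\le L^{-4}\quad(0\le t\le L).
\end{equation}

\begin{proposition}\label{prop-escape}
There are $\lambda,L_0,C>0$, depending only on the coefficients, with the following property. Let $L\ge L_0$, let $r$ be small with $r^{1/4}\le L^{-4}$, and let $\bar U=(\bar\Fp,\bar\vv)$ be the initial state of a solution that stalls on $[0,L]$. Then there is a nonzero real combination $\psi$ of the modes $e^{2\pi\mathrm irk\cdot x}$, $|k|\le L/r$, with $\|\psi\|\le C$, such that the following holds. If two solutions $U^1,U^2$ start from $\bar U$, both stall on $[0,L]$, and their fields satisfy
\[
\ff^2-\ff^1=s\,\Theta_L(t)\psi(x),\qquad s\in\R,
\]
then $|s|\le Cr^{-3/2}e^{-\lambda L}$.
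\end{proposition}

The linearized system is not self-adjoint, and we need a growth bound uniform in the size of the torus. We therefore introduce the displacement of the fluid, which turns the system into a damped second-order equation with symmetric coefficients. This is the setting of the classical Kelvin--Tait--Chetaev instability theorem. A quadratic form like $\CK$ below is used for the viscous Rayleigh--Taylor problem in \cite{GT}.

\begin{proof}
Write $\CH=\CH_{\bar\Fp}$, and take $\phi_*$ from Lemma \ref{lem-unst}. Let $\psi$ be the projection of $-\CH\phi_*$ onto the stated modes. Since $\|\CH\phi_*\|\ge\delta_1$ and $\|\CH\phi_*\|_{H^1}\le C$, we have, for large $L$,
\begin{equation}\label{psi}
0<\|\psi\|\le C,\qquad\|\psi+\CH\phi_*\|\le C/L .
\end{equation}
Assume $s\ne0$, and set $\ve=L^{-3}$.

{\it Step 1. A symmetric formulation.} Let $\V=H^1_\sigma\times L^2$. For $y=(Y,\phi)$ and $y'=(Y',\phi')$ in $\V$, define
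\[
\Gamma_\Fp y=\phi+Y_i\bb_i-\CV\nabla Y,\qquad
\CC_\Fp(y,y')=\langle\CP\nabla Y,\nabla Y'\rangle+\langle\CM^{-1}\Gamma_\Fp y,\Gamma_\Fp y'\rangle .
\]
Equation \eqref{eq-p} says that $\Gamma_\Fp(\vv,\xi)=-\CM\mu$. Together with \eqref{eq-v}, it gives
\begin{equation}\label{weak}
\langle\partial_t\vv+\vv\cdot\nabla\vv,Y'\rangle+\CC_\Fp\big((\vv,\xi),y'\big)+\langle\hh-\ff,\phi'\rangle=0\qquad(y'\in\V).
\end{equation}
The form $\CC=\CC_{\bar\Fp}$ is symmetric, bounded and nonnegative. Also,
\begin{equation}\label{coer}
\|Y\|^2+\CC(y,y)\ge c\|y\|_\V^2 .
\end{equation}

{\it Step 2. The equation for the difference.} By \eqref{small} and \eqref{stall},
\[
\|\Fp^i-\bar\Fp\|_{C^2}+\|(\vv^i,\hh^i,\xi^i)\|_{C^2}\le C\ve\qquad(i=1,2).
\]
Write $\Fp^2=e^{\hat q}\Fp^1$ with $\|q\|_{C^2}\le C\ve$, and put
\[
X(t)=\int_0^t(\vv^2-\vv^1),\qquad y=(X,q).
\]
Then $y(0)=0$ and $\dot X(0)=0$, where a dot denotes $\partial_t$. From \eqref{chart}, and from \eqref{lin} along the path $e^{\tau\hat q}\Fp^1$, $0\le\tau\le1$, we obtain the pointwise bounds
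\begin{gather*}
|\Fp^2-\Fp^1|+|\bb_i^2-\bb_i^1|\le C(|q|+|\nabla q|),\qquad|\xi^2-\xi^1-\dot q|\le C\ve|q|,\\
|\hh^2-\hh^1-\CH q|\le C\ve(|q|+|\nabla q|+|\nabla^2q|).
\end{gather*}

Subtract the two copies of \eqref{weak}. The convective terms differ by at most $C\ve\|\dot X\|_{H^1}$ in $L^2$. The terms with $\CC$ differ by
\[
\CC_{\Fp^2}\big((\dot X,\xi^2-\xi^1),y'\big)+(\CC_{\Fp^2}-\CC_{\Fp^1})\big((\vv^1,\xi^1),y'\big).
\]
The first summand is $\CC(\dot y,y')$, up to $C\ve(\|\dot y\|_\V+\|q\|)\|y'\|_\V$. The second is at most $C\ve\|q\|_{H^1}\|y'\|_\V$, because $\vv^1,\nabla\vv^1,\xi^1$ are $O(\ve)$ pointwise. Therefore
\begin{equation}\label{diff}
\langle\ddot X,Y'\rangle+\CC(\dot y,y')+\langle\CH q-s\Theta_L\psi,\phi'\rangle=\CR(y'),
\end{equation}
where $\|\CR\|_{\V'}\le C\ve(\|\dot y\|_\V+\|q\|_{H^2})$. Take $Y'=0$ and use $\|q\|_{H^2}\le C(\|\CH q\|+\|q\|)$. For small $\ve$, this gives $\|q\|_{H^2}\le C(\|\dot y\|_\V+\|q\|+|s|)$. Hence
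\begin{equation}\label{err}
\|\CR\|_{\V'}\le C\ve\big(\|\dot y\|_\V+\|q\|+|s|\big).
\end{equation}

{\it Step 3. Exponential growth.} Fix $\lambda\in(0,1)$ with $\lambda\CM^{-1}\le\delta_1/2$ on $SO(3)$. Define
\begin{gather*}
z=(Z,\zeta)=e^{-\lambda t}\big(y/s+(0,\phi_*)\big),\\
\CK(z,y')=\lambda^2\langle Z,Y'\rangle+\lambda\CC(z,y')+\langle\CH\zeta,\phi'\rangle .
\end{gather*}
Then \eqref{diff} becomes
\[
\langle\ddot Z+2\lambda\dot Z,Y'\rangle+\CC(\dot z,y')+\CK(z,y')
=e^{-\lambda t}\langle\Theta_L\psi+\CH\phi_*,\phi'\rangle+\tilde\CR(y'),
\]
and $\|\tilde\CR\|_{\V'}\le C\ve(\|\dot z\|_\V+\|z\|_\V+1)$ by \eqref{err}.

Let $G=\|\dot Z\|^2+\CK(z,z)$. Since $z(0)=(0,\phi_*)$ and $\dot Z(0)=0$,
\[
G(0)=\lambda\langle\CM^{-1}\phi_*,\phi_*\rangle+\langle\CH\phi_*,\phi_*\rangle\le-\delta_1/2 .
\]
Choose $y'=\dot z$. The form $\CK$ is symmetric and independent of time, so \eqref{coer} and Young's inequality give
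\[
G'+c\|\dot z\|_\V^2\le Ce^{-2\lambda t}\|\Theta_L\psi+\CH\phi_*\|^2+C\ve^2(\|z\|_\V^2+1).
\]
By \eqref{psi} and the definition of $\Theta_L$, the first term on the right has integral at most $C/L$. For the second, we use
\[
\int_0^L\|z\|_\V^2\le2L+2L^2\int_0^L\|\dot z\|_\V^2 .
\]
As $\ve^2L^2=L^{-4}$, the last integral is absorbed on the left. Thus $G(L)\le-\delta_1/2+C/L\le-\delta_1/4$ for large $L$.

On the other hand, G\aa rding's inequality gives $G\ge\langle\CH\zeta,\zeta\rangle\ge-C\|\zeta\|^2$. Consequently
\[
\|q(L)/s+\phi_*\|\ge ce^{\lambda L}.
\]
Since $\|\phi_*\|=1$ and $\|q(L)\|\le|\T_{1/r}|^{1/2}=r^{-3/2}$, the proposition follows.
\end{proof}

\section{Global weak solutions and their singular times}\label{sec-global}

\subsection{Approximate solutions}

To restart the flow, we use a penalization in the spirit of Ekeland's principle \cite{Ek}. Write $\|U\|_-=\|\Fp\|_{H^{-5}}+\|\vv\|_{H^{-5}}$.

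\begin{lemma}\label{lem-restart}
There are $\beta,R_0>0$, depending only on the coefficients, such that for every state $U$ of finite energy and every $R\le R_0$, some $R$-regular $\tilde U\in\X$ satisfies
\[
E(\tilde U)+\beta R^{-1/2}\|\tilde U-U\|_-\le E(U).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\beta R^{-1/2}$. By the direct method, $E(\cdot)+\Lambda\|\cdot-U\|_-$ has a minimizer $\tilde U=(\tilde\Fp,\tilde\vv)$. It satisfies the stated inequality. The triangle inequality also gives
\begin{equation}\label{ekeland}
E(\tilde U)\le E(U')+\Lambda\|U'-\tilde U\|_-\qquad\text{for all }U'.
\end{equation}
Varying the velocity, we find $\|\tilde\vv\|_{H^5}\le\Lambda$. Hence $\|\nabla\tilde\vv^R\|_{H^4}\le C\beta$.

Varying the frame, we find $|\langle\hh(\tilde\Fp),\phi\rangle|\le\Lambda\|\hat\phi\tilde\Fp\|_{H^{-5}}$. By the Hahn--Banach theorem, $\hh(\tilde\Fp)=\sum_i\tilde\nn_i\times g_i$ with $\|g_i\|_{H^5}\le\Lambda$. After rescaling,
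\begin{equation}\label{hrestart}
\hh(\tilde\Fp^R)=\sum_i\tilde\nn_i^R\times g_i^R,\qquad g_i^R=R^2g_i(R\,\cdot),\qquad\|g_i^R\|_{H^4}\le\beta .
\end{equation}
Moreover, by \eqref{ekeland}, $\tilde\Fp^R$ is a $\beta$-minimizer in every ball of radius $1/(2R)$.

We claim that $\|\nabla\tilde\Fp^R\|_{L^\infty}\le1$ if $\beta$ and $R$ are small enough. Otherwise, there are $\beta_n,R_n\to0$ and translates $\Fp_n$ of the rescaled minimizers with $\|\nabla\Fp_n\|_{L^\infty(B_1)}>1$. By Lemma \ref{lem-min}(i) and Assumption \ref{ass}(b), $\nabla\Fp_n\to0$ in $L^2_{\rm loc}$. Iteration of Lemma \ref{lem-min}(ii) and Morrey's lemma bound $\Fp_n$ in some $C^{0,\alpha}(B_2)$. By \eqref{hrestart} and Lemma \ref{lem-ell}, $\Fp_n$ is bounded in $C^{1,1/2}(B_1)$. So $\nabla\Fp_n\to0$ uniformly on $B_1$, a contradiction.

Now use \eqref{hrestart} and Lemma \ref{lem-ell} with $m=0,2,4$ in turn. We get $\|\tilde\Fp^R\|_{H^6_{\rm ul}}\le C$ and $\|\hh(\tilde\Fp^R)\|_{H^4}\le C\beta$. Thus $N(\tilde U^R)\le\delta_0$ if $\beta$ is small enough.
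\end{proof}

For $U\in\X$, let $\rho(U)$ be the largest $r\le1$ for which $U$ is $r$-regular. By \eqref{N}, $\rho$ is positive and continuous on $\X$, and $U$ is $r$-regular for every $r\le\rho(U)$. Put $\rho=0$ outside $\X$. Fix a dense sequence in $\X$ and a large integer $n$.

If $\rho(U)\le r_n$, Lemma \ref{lem-restart} with $R=2K_*r_n$ gives a state $\tilde U\ne U$. Therefore some member $U'$ of the dense sequence satisfies
\begin{equation}\label{restart}
\rho(U')>K_*r_n,\qquad E(U')+c\,r_n^{-1/2}\|U'-U\|_-<E(U),
\end{equation}
with $c=\beta/(2\sqrt{K_*})$. A \emph{restart} replaces $U$ by the first such member. This is a Borel rule.

Define $U_n$ as follows. Begin at $U_0$, follow the strong solution while $\rho>r_n$, and restart whenever $\rho\le r_n$, including at $t=0$ if necessary. We take $U_n$ to be right-continuous. By \eqref{energy}, \eqref{restart} and Gronwall's inequality,
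\begin{equation}\label{apriori}
\sup_{[0,T]}E(U_n)+\int_0^TD_n\ud t+r_n^{-1/2}\sum_{\text{restarts in }[0,T]}\|\text{jump}\|_-\le C_T
\end{equation}
for as long as $U_n$ is defined. Here we used $|\langle\ff,\xi\rangle|\le C_T(\|\mu\|+\|\nabla\vv\|+E)$.

The state $U_n(t)$ is always $r_n$-regular. It is therefore bounded in $\X$ for fixed $n$, and cannot blow up between restarts. If $n\ge n_0(T)$, Corollary \ref{cor-freeze} with $r=K_*r_n$ and \eqref{Kstar} show that restarts in $[0,T]$ are at least $cr_n^2$ apart. So $U_n$ exists on $[0,T]$ for $n\ge n_0(T)$ and every $\FF$. By construction, $U_n(t)$ is a Borel function of $\FF|_{[0,t]}$.

\subsection{Probability of a stall}

We say that $U_n$ \emph{stalls on} $I_{j,m}$ if it has no restart in $(m\tau_j,(m+1)\tau_j]$ and its rescaling with $r=r_j$, $t_0=m\tau_j$ satisfies \eqref{stall} with $L=L_j$. Let $\Omega(n,j,T)$ be the event that $U_n$ stalls on some $I_{j,m}\subset[0,T]$.

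\begin{lemma}\label{lem-prob}
There is $j_0(T)$ such that $\mathbb P(\Omega(n,j,T))\le4^{-j}$ for all $j\ge j_0(T)$ and $n\ge n_0(T)$.
\end{lemma}

\begin{proof}
Fix $m$, and condition on all variables in \eqref{random} except $\FF_{j,m}$. This determines $\bar U=U_n(m\tau_j)$. Let $\Sigma\subset\mathcal T_j$ be the set of values of $\FF_{j,m}$ that produce a stall on $I_{j,m}$, and suppose that it is nonempty.

Take $\psi$ from Proposition \ref{prop-escape}. In the original variables, it corresponds to $r_j^{-2}\psi(\cdot/r_j)\in\mathcal T_j$, whose $L^2$ norm is at most $Cr_j^{-1/2}$. Hence each line in this direction meets $\Sigma$ in a set of diameter at most $Cr_j^{-2}e^{-\lambda j^3}$.

For a ball of radius $a$ in dimension $d$, the ratio of the area of an equatorial section to the volume is at most $d/a$. By Fubini's theorem, the conditional probability of a stall is at most
\[
C(\dim\mathcal T_j)\,e^{j^2}r_j^{-2}e^{-\lambda j^3}.
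\]
We have $\dim\mathcal T_j\le C(L_j/r_j)^3$, and there are at most $T/\tau_j$ intervals. The factor $e^{-\lambda j^3}$ dominates all the others.
\end{proof}

\subsection{Small dissipation implies regularity}

The next statement is deterministic. We enlarge $j_0(T)$ when needed in its proof.

\begin{lemma}\label{lem-eps}
Let $n\ge n_0(T)$, $j\ge j_0(T)$ and $r_j\ge K_*r_n$. Suppose that $\Omega(n,i,T)$ does not occur for any $i\ge j$. If $[t-3\tau_j,t+3\tau_j]\subset[0,T]$ and
\[
\int_{t-3\tau_j}^{t+3\tau_j}D_n\le r_jj^{-40},
\]
then $U_n$ has no restart and is $r_j$-bounded on $(t-\tau_j/2,t+\tau_j/2)$.
\end{lemma}

\begin{proof}
By the weak type inequality for the maximal function, there is $s\in[t-\frac52\tau_j,t-2\tau_j]$ such that
\[
\int_s^{s+l}D_n\le C\frac l{\tau_j}r_jj^{-40}\qquad(0<l\le5\tau_j).
\]
The sequence $i^{33}r_i$ is eventually decreasing. For large $j$, we conclude that
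\begin{equation}\label{quiet}
\int_s^{s+5\tau_i}D_n\le r_ii^{-30}\qquad(i\ge j).
\end{equation}

We construct times $s=s_n\le s_{n-1}\le\dots\le s_j$ such that $U_n(s_i)$ is $r_i$-regular and $s_{i-1}\le s_i+3\tau_i$. The state $U_n(s)$ is $r_n$-regular by construction. Suppose that $s_i$ has been found. Since $\tau_{l+1}\le\tau_l/3$ for large $l$, we have $s_i\le s+\frac32\tau_i$. Thus \eqref{quiet} covers $[s_i,s_i+3\tau_i]$. Corollary \ref{cor-freeze} applies on this interval up to the first restart, with $L\le3i^3$ and $d\le2i^{-15}$. There are two cases.

Suppose that a restart occurs in $(s_i,s_i+3\tau_i]$, and let $s_{i-1}$ be the first one. The state being replaced is $r_i$-bounded and has $\rho=r_n$. By \eqref{Kstar},
\begin{equation}\label{onlysmall}
2r_i\le K_*r_n .
\end{equation}
By \eqref{restart}, the new state is $r_{i-1}$-regular.

Suppose instead that there is no restart. Choose an interval $I_{i,m}\subset[s_i+\tau_i,s_i+3\tau_i]$. On it, $U_n$ is $r_i$-bounded and
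\[
N(U_n^{r_i})\le C(e^{-i^3}+i^{-15})\le L_i^{-4}.
\]
Since there is no stall, the first condition in \eqref{stall} must fail. That is, $r_i\|\nabla\Fp_n\|_{L^\infty}<1/4$ at the time $s_{i-1}:=m\tau_i$. At that time, we also have $N(U_n^{2r_i})\le2^5L_i^{-4}\le\delta_0$. So the state is again $r_{i-1}$-regular.

At the last level $i=j$, the inequality \eqref{onlysmall} is impossible. Hence $U_n$ has no restart and is $r_j$-bounded on $(s_j,s_j+3\tau_j]$. This interval contains $(t-\tau_j/2,t+\tau_j/2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

{\it Step 1. Choice of a subsequence.} With $T$ running over the positive integers, let
\[
\Xi_n=\sum_{T:\,n_0(T)\le n}2^{-T}\sum_{j\ge j_0(T)}2^j\mathbf 1_{\Omega(n,j,T)} .
\]
Lemma \ref{lem-prob} gives $\mathbb E\,\Xi_n\le1$. By Fatou's lemma, $\liminf_n\Xi_n<\infty$ almost surely. Fix such an $\FF$ and a subsequence along which $\Xi_n$ is bounded. For each $T$, there is then $j_1(T)\ge j_0(T)$ such that $\Omega(n,j,T)$ does not occur for $j\ge j_1(T)$ and $n\ge n_0(T)$ in the subsequence.

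Between restarts, \eqref{apriori} and the equations bound $\partial_tU_n$ in $L^2(0,T;H^{-5})$. The sum of the jumps is at most $C_Tr_n^{1/2}$ in $H^{-5}$. By the Arzel\`a--Ascoli argument, a further subsequence converges in $H^{-5}$, locally uniformly in time, to a continuous curve $U$ with $U(0)=U_0$. By the energy bound, $U$ is weakly continuous in $H^1\times L^2$, and $U_n(t)\rightharpoonup U(t)$ in that space for every $t$. We may also assume that $D_n\ud t$ converges weakly to a locally finite measure $\nu$ on $[0,\infty)$.

{\it Step 2. The singular times.} Call $t>0$ regular if it has a neighborhood on which, for all large $n$ in the subsequence, $U_n$ has no restart and is uniformly bounded in $\X$. Let $\CS$ be the complement of the regular times in $[0,\infty)$. It is closed. By Proposition \ref{prop-local}, $U_n\to U$ smoothly near each regular time.

Define
\[
\CS_j=[0,3\tau_j]\cup\big\{t>3\tau_j:\nu([t-3\tau_j,t+3\tau_j])\ge r_jj^{-40}\big\}.
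\]
Let $j\ge j_1(T+1)$ be large, and let $t\in[0,T]\setminus\CS_j$. Then Lemma \ref{lem-eps} applies for all large $n$. So $t\notin\CS$, and by \eqref{small},
\begin{equation}\label{sup}
\|\nabla\Fp(t)\|_{L^\infty}+\|\vv(t)\|_{L^\infty}\le C/r_j .
\end{equation}

Take a maximal disjoint family of intervals $[t-3\tau_j,t+3\tau_j]$ with centers in $\CS_j\cap[0,T]$. It has at most $C_Tj^{40}2^j$ members. Hence $\CS_j\cap[0,T]$, and with it $\CS\cap[0,T]$, is covered by $C_Tj^{40}2^j$ intervals of length $\tau_j=j^34^{-j}$. This proves (i). It also shows that $|\CS_j\cap[0,T]|\le C_Tj^{43}2^{-j}$. Together with \eqref{sup}, this proves (ii).

{\it Step 3. Passage to the limit.} The set $\CS$ is null, so $U_n(t)\to U(t)$ strongly in $H^1\times L^2$ for almost every $t$. By dominated convergence,
\[
U_n\to U\quad\text{in }L^2(0,T;H^1\times L^2).
\]
In particular, $\sigma^E_n$, $\vv_n\otimes\vv_n$ and $\vv_n\cdot\nabla\Fp_n$ converge in $L^1$ to the corresponding expressions in $U$.

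The fields $\hh(\Fp_n)$, $\omega_n$ and $\nabla\vv_n$ are bounded in $L^2$ and converge almost everywhere. So they converge weakly to $\hh(\Fp)$, $\omega$ and $\nabla\vv$. Their coefficients in the equations converge boundedly almost everywhere. The pair $U_n$ satisfies \eqref{eq-p} and \eqref{eq-cons} up to the jumps, whose total tends to zero. Therefore $U$ is a global weak solution.

Restarts decrease the energy, so $U_n$ satisfies the inequality in (iii). We have $E(U_n(0))\le E(U_0)$, and $E(U_n(s))\to E(U(s))$ for $s\notin\CS$. Lower semicontinuity now gives (iii).

Finally, let $U_0$ be smooth. On a compact subinterval of the classical lifespan, $\rho$ has a positive minimum along the classical solution. For large $n$, no restart takes place there, and $U_n$ equals the classical solution. This proves (iv). \qed

\appendix
\section{Standard Sobolev and elliptic estimates}

The constants in the first lemma do not depend on $\ell\ge1$. Its first two parts follow from the usual local estimates by summing over unit cubes. The third follows from the scale-invariant inequality $\|u-\bar u\|_{L^6}\le C\|\nabla u\|$, where $\bar u$ is the mean of $u$.

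\begin{lemma}\label{lem-prod}
On $\T_\ell$, the following hold.
\begin{itemize}
\item[\rm(i)] For integers $0\le s\le\min\{s_1,s_2\}$ with $s_1+s_2\ge s+2$,
\[
\|gu\|_{H^s}\le C\|g\|_{H^{s_1}_{\rm ul}}\|u\|_{H^{s_2}}.
\]
For $s\ge2$, smooth functions map bounded subsets of $H^s_{\rm ul}$ to bounded subsets.
\item[\rm(ii)] Let $A$ be uniformly positive definite and bounded in $H^6_{\rm ul}$. Then $\CA:H^{s+2}\to H^s$ is an isomorphism for $s=0,\dots,4$, with uniform bounds.
\item[\rm(iii)] $\|u\|_{H^{s+1}_{\rm ul}}\le C(|\bar u|+\|\nabla u\|_{H^s})$ for integers $s\ge0$.
\end{itemize}
\end{lemma}

In local coordinates on $SO(3)$, prescribing $\hh(\Fp)$ gives a strongly elliptic system in divergence form with quadratic growth in the gradient. The regularity theory for continuous weak solutions of such systems \cite[Chapter VI]{Gi}, followed by linear estimates, yields the next statement.

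\begin{lemma}\label{lem-ell}
Let $m\ge0$ be an integer and $0<\alpha\le1$. Suppose that $\Fp\in H^1(B_2;SO(3))$ satisfies
\[
\|\Fp\|_{C^{0,\alpha}(B_2)}+\|\hh(\Fp)\|_{L^\infty(B_2)}+\|\hh(\Fp)\|_{H^m(B_2)}\le M .
\]
Then $\|\Fp\|_{C^{1,1/2}(B_1)}+\|\Fp\|_{H^{m+2}(B_1)}\le C(M,\alpha,m)$, locally uniformly in the elastic constants.
\end{lemma}

\end{document}
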